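# All congruences of free convex semilattices, and embeddings into arbitrary convex semilattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Woracek described those congruences of a free convex semilattice that are kernels of maps into powers of $\mathbb R$, and used this to decide when a finitely generated convex semilattice embeds into a free one. We remove the restriction on the target from both results. First, we describe the full congruence lattice of every free convex semilattice by families of convex cones attached to the faces of a simplex. Second, we show that two numerical invariants decide whether a finitely generated subalgebra of a free convex semilattice embeds into an arbitrary convex semilattice.

## 1. Introduction

### 1.1 Setting

A *convex semilattice* is a convex algebra $(X,+_t)$ with a semilattice operation $\oplus$ such that $(x\oplus y)+_tz=(x+_tz)\oplus(y+_tz)$. All algebras are nonempty. The basic example is $\mathbb R$ with convex combinations and $\max$. Let $\mathcal W$ be the class of algebras that embed in a power of $\mathbb R$.

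For a nonempty set $A$, let $\mathbb R^{(A)}$ be the space of finitely supported vectors, and let $\Delta\subseteq\mathbb R^{(A)}$ be the simplex of probability vectors. A *polytope* is the convex hull $\operatorname{co}F$ of a finite nonempty $F\subseteq\Delta$. The free convex semilattice $\mathcal CA$ is the set of polytopes, with
$$P+_tQ=tP+(1-t)Q,\qquad P\oplus Q=\operatorname{co}(P\cup Q)$$
and free generators $\{e_i\}$, $i\in A$ [BSV]. We write $\mathcal Cn$ if $A=\{1,\dots,n\}$. An algebra is *exact* if it is finitely generated and embeds in some $\mathcal Ck$.

The homomorphisms $\mathcal CA\to\mathbb R$ are the maps $\sigma_u(P)=\max_{x\in P}\langle u,x\rangle$ with $u\in\mathbb R^A$. For a congruence $\theta$ put
$$H(\theta)=\{u\in\mathbb R^A:\theta\subseteq\ker\sigma_u\}.$$
This set is stable under multiplication by nonnegative scalars and under adding multiples of the all-ones vector $\mathbf 1$. Its *rays* are the sets $\mathbb R_{>0}u+\mathbb R\mathbf 1$ with $u\in H(\theta)\setminus\mathbb R\mathbf 1$.

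For a tuple $y\in Y^k$ in any convex semilattice, let $\Lambda_y:\mathcal Ck\to Y$ send $\{e_i\}$ to $y_i$, and put $H_y=H(\ker\Lambda_y)\subseteq\mathbb R^k$. Let $r(H_y)\in\mathbb N\cup\{\infty\}$ be its number of rays. If $H_y$ is a finite union of polyhedral cones, let $\delta(H_y)$ be their largest dimension. Otherwise put $\delta(H_y)=\infty$.

### 1.2 Previous results

The best previous results that I know of are due to Woracek [W].

**(W1)** [W, Theorem 3.7]. Kernels of homomorphisms $\mathcal CA\to\mathbb R^\Omega$ are classified by closed subsets of $\mathbb R^A$. In our notation, for nonempty $U\subseteq\mathbb R^A$,
$$H\Big(\bigcap_{u\in U}\ker\sigma_u\Big)=\overline{\{tu+s\mathbf 1:u\in U,\ t\ge0,\ s\in\mathbb R\}}.$$

**(W2)** [W, Theorems 4.5 and 5.3]. Let $X\in\mathcal W$ be generated by a finite tuple $x$. Then $X$ is exact if and only if $\delta(H_x)<\infty$. The least $k$ such that $X$ embeds in $\mathcal Ck$ is $\delta(H_x)$, except that it is $3$ when $\delta(H_x)=2$ and $r(H_x)>2$.

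Two matters are left open in [W]. The congruences of free convex algebras are known [SW1], but for $\mathcal CA$ an explicit description of the full congruence lattice "is not known and currently seems out of reach". Also, the remark after [W, Theorem 5.3] leaves open whether $\delta(H_x)$ can depend on the generating tuple $x$. We settle both.

### 1.3 New results

Throughout, $S$ denotes a finite nonempty subset of $A$, and "for small $\varepsilon$" means "for all sufficiently small $\varepsilon>0$". Put
$$V=\Big\{v\in\mathbb R^{(A)}:\sum v_i=0\Big\},\qquad T_S=\{v\in V:v_i\ge0\text{ for }i\notin S\},$$
$$B_S=\Big\{b\in\mathbb R^{(A)}:\sum b_i=1,\ b_i\le0\text{ for }i\notin S\Big\}.$$

A *cone* is a subset of $V$ closed under addition and under multiplication by strictly positive scalars. It may be empty, may omit $0$, and need not be topologically closed. For a cone $C$ and $w\in V$, define the cones
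$$L_wC=\{v\in V:w+\varepsilon v\in C\text{ for small }\varepsilon\},\qquad R_wC=\{v\in V:v+\varepsilon w\in C\text{ for small }\varepsilon\}.$$

**Definition.** A *cone system* $\mathfrak C$ assigns to each $S$ a set $\mathfrak C_S$ of cones contained in $T_S$, subject to four conditions.

- **(C1)** $\mathfrak C_S$ contains $\emptyset$ and $T_S$, and is closed under arbitrary intersections and directed unions.
- **(C2)** If $C\in\mathfrak C_S$ and $\emptyset\ne S'\subseteq S$, then $C\cap T_{S'}\in\mathfrak C_{S'}$.
- **(C3)** If $C\in\mathfrak C_S$ and $w\in T_S$, then $L_wC\in\mathfrak C_{S\cup\operatorname{supp}w}$.
- **(C4)** If $C\in\mathfrak C_S$, $w\in V$ and $\operatorname{supp}w\subseteq S$, then $R_wC\in\mathfrak C_S$.

Cone systems are ordered by componentwise inclusion. For a cone $C\subseteq T_S$, let $\theta(S,C)$ be the set of pairs of polytopes $(P,Q)$ such that
$$P\subseteq b+C\iff Q\subseteq b+C\qquad\text{for all }b\in B_S.$$

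**Theorem 1.** *For every nonempty set $A$, the congruence lattice of $\mathcal CA$ is anti-isomorphic to the lattice of cone systems. The mutually inverse maps are*
$$\Theta(\mathfrak C)=\bigcap_S\bigcap_{C\in\mathfrak C_S}\theta(S,C),\qquad \mathfrak C_S(\theta)=\{C\subseteq T_S\text{ a cone}:\theta\subseteq\theta(S,C)\}.$$
*In particular, homomorphisms $\Phi,\Phi'$ from $\mathcal CA$ into arbitrary convex semilattices satisfy $\ker\Phi\subseteq\ker\Phi'$ if and only if $\mathfrak C(\ker\Phi)\supseteq\mathfrak C(\ker\Phi')$.*

The set $H(\theta)$ records the closed half-spaces in $\mathfrak C(\theta)$; see Section 4. The next theorem measures the gain over (W1) and shows that very general cones are unavoidable. Write $\mathfrak c=|\mathbb R|$.

**Theorem 2.**

1. *$\mathcal C2$ has exactly $33$ congruences. Four of them are covered by (W1).*
2. *For $3\le n<\infty$, $\mathcal Cn$ has $2^{\mathfrak c}$ congruences. At most $\mathfrak c$ of them are covered by (W1).*
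3. *Every completely meet-irreducible congruence of $\mathcal CA$ has the form $\theta(S,C)$. For $5\le n<\infty$, $\mathcal Cn$ has $2^{\mathfrak c}$ such congruences.*

Thus for $n\ge5$ no family of fewer than $2^{\mathfrak c}$ congruences yields all congruences by intersection. In particular, one cannot restrict Theorem 1 to semialgebraic cones, or even to Borel cones.

For an arbitrary convex semilattice $Y$, define
$$d(Y)=\sup\{k:H_y\text{ has an interior point for some }y\in Y^k\},\qquad r(Y)=\sup_y r(H_y),$$
where the second supremum is over all finite tuples in $Y$.

**Theorem 3.**

1. *Let $X\in\mathcal W$ be generated by a finite tuple $x$. Then $\delta(H_x)$ does not depend on $x$, and it equals $d(X)$ when it is finite. Also $r(X)=r(H_x)$.*
2. *Let $X$ be exact and let $Y$ be any convex semilattice. The following are equivalent:*
   - *(i) $X$ embeds in $Y$;*
   - *(ii) $X$ is a homomorphic image of a subalgebra of $Y$;*
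   - *(iii) $d(X)\le d(Y)$ and $r(X)\le r(Y)$.*
3. *Up to mutual embeddability, the exact algebras form the strictly increasing chain*
$$\mathcal C1<[0,1]<[0,1]^2<[0,1]^3<\dots<\mathcal C3<\mathcal C4<\cdots.$$

The pairs $(d,r)$ for $\mathcal C1$, $\mathcal C2$ and $\mathcal Ck$ with $k\ge3$ are $(1,0)$, $(2,2)$ and $(k,\infty)$. So the formula in (W2) is the case $Y=\mathcal Ck$ of Theorem 3.

**Sources of ideas.** Encoding congruences of semilattice-ordered algebras by closure operators is standard; see [PZ]. The contractions in Section 2 are the "perspective shifts" of [SW1, SW2]. The use of differences of support functions and piecewise linear maps in Section 5 is suggested by the Riesz space embedding of [SW2] and by Baker–Beynon duality [Ba, Be]. Beyond elementary convexity and the description of $\mathcal CA$, the proofs rely only on (W1), and the proof of Theorem 1 does not use it.

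## 2. Saturated sets

Let $a\in\Delta$ have support $S$. Then $v\in V$ lies in $T_S$ if and only if $a+\varepsilon v\in\Delta$ for small $\varepsilon$. In that case $a+\varepsilon v$ has support $S\cup\operatorname{supp}v$ for small $\varepsilon$. Note also that $\Delta-b\subseteq T_S$ for every $b\in B_S$.

Fix a congruence $\theta$ of $\mathcal CA$. Call a convex set $K\subseteq\Delta$ *$\theta$-saturated* if $P\subseteq K$ and $P\mathrel\theta Q$ imply $Q\subseteq K$. Write $Q\le_\theta P$ if $(P\oplus Q)\mathrel\theta P$, and put
$$[P]_\theta=\{x\in\Delta:\{x\}\le_\theta P\}.$$

**Lemma 4.**

1. *$[P]_\theta$ is the least saturated set containing $P$. Moreover, $P\mathrel\theta Q$ if and only if $Q\subseteq[P]_\theta$ and $P\subseteq[Q]_\theta$.*
2. *Saturated sets are closed under intersections and directed unions. They are also closed under preimages by the contractions $c_{t,q}:\Delta\to\Delta$, $x\mapsto tx+(1-t)q$, where $0<t<1$ and $q\in\Delta$.*
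3. *If the sets $K_\varepsilon$, $0<\varepsilon<1$, are saturated, then so is $\liminf K_\varepsilon=\{x:x\in K_\varepsilon\text{ for small }\varepsilon\}$.*

*Proof.* (1) In the semilattice $\mathcal CA$, a polytope is the join of its vertices and lies above each of its points. Hence
$$Q\subseteq[P]_\theta\iff\text{all vertices of }Q\text{ lie in }[P]_\theta\iff Q\le_\theta P.$$
This shows that $[P]_\theta$ is convex, is saturated and contains $P$. It also gives the second assertion. If $K\supseteq P$ is saturated and $x\in[P]_\theta$, then $P\oplus\{x\}\subseteq K$, so $x\in K$.

(2) Intersections are clear. A polytope contained in a directed union of convex sets is contained in one of them. For preimages, use $c_{t,q}(P)=P+_t\{q\}$ and the fact that $\theta$ is a congruence.

(3) This set is a directed union of intersections of the $K_\varepsilon$. ∎

Write $K(b,C)=\Delta\cap(b+C)$.

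**Lemma 5.** *Let $C\subseteq T_S$ be a cone. Then $\theta(S,C)$ is a congruence, and the following are equivalent:*

- *(i) $K(a,C)$ is $\theta$-saturated for some $a\in\Delta$ with support $S$;*
- *(ii) $K(b,C)$ is $\theta$-saturated for all $b\in B_S$;*
- *(iii) $C\in\mathfrak C_S(\theta)$.*

*Proof.* The equivalence relation $\theta(S,C)$ respects $\oplus$ because $b+C$ is convex. For $0<t<1$ and a polytope $P'$,
$$P+_tP'\subseteq b+C\iff P\subseteq\frac{b-(1-t)q}{t}+C\quad\text{for all }q\in P'.$$
If $b\in B_S$, then $(b-(1-t)q)/t\in B_S$. So $\theta(S,C)$ also respects $+_t$.

Conditions (ii) and (iii) are equivalent by definition, and (ii) implies (i). Assume (i) and let $b\in B_S$. For small $t>0$, the point $q=(a-tb)/(1-t)$ lies in $\Delta$. Since $c_{t,q}(x)-a=t(x-b)$, we have $K(b,C)=c_{t,q}^{-1}K(a,C)$. This set is saturated by Lemma 4. ∎

For a convex set $K\subseteq\Delta$ and any $z\in\Delta$, define the cone
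$$\operatorname{Tan}_zK=\{v\in V:z+\varepsilon v\in K\text{ for small }\varepsilon\}\subseteq T_{\operatorname{supp}z}.$$
We do not require $z\in K$. Directly from the definitions,
$$\operatorname{Tan}_zK(b,C)=T_{\operatorname{supp}z}\cap L_{z-b}C.\tag{1}$$

**Lemma 6.** *If $K$ is $\theta$-saturated, then $\operatorname{Tan}_zK\in\mathfrak C_{\operatorname{supp}z}(\theta)$ for all $z\in\Delta$. Moreover, $\mathfrak C(\theta)$ is a cone system.*

*Proof.* We have $K(z,\operatorname{Tan}_zK)=\liminf c_{\varepsilon,z}^{-1}K$, so Lemmas 4 and 5 give the first assertion. For the second, fix $a\in\Delta$ with support $S$ and let $C\in\mathfrak C_S(\theta)$. We use Lemma 5 in each step.

(C1) The map $C\mapsto K(a,C)$ preserves intersections and unions. It sends $\emptyset$ to $\emptyset$ and $T_S$ to $\Delta$. Apply Lemma 4.

(C2) If $a'\in\Delta$ has support $S'\subseteq S$, then $a'\in B_S$ and $K(a',C\cap T_{S'})=K(a',C)$.

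(C3) Choose $\eta>0$ so that $z=a+\eta w$ lies in $\Delta$ and has support $S\cup\operatorname{supp}w$. Since $C\subseteq T_S$, we have $L_wC\subseteq T_{\operatorname{supp}z}$. By (1), $L_wC=L_{\eta w}C=\operatorname{Tan}_zK(a,C)$, and the first assertion applies.

(C4) If $\operatorname{supp}w\subseteq S$, then $R_wC\subseteq T_S$ and $a-\varepsilon w\in B_S$. Finally, $K(a,R_wC)=\liminf K(a-\varepsilon w,C)$. ∎

## 3. Proof of Theorem 1

The geometric step is the following. A convex set that separates a finite set from a point can be replaced by a translated cone whose apex is one of the given points.

**Lemma 7 (apex lemma).** *Let $K\subseteq\Delta$ be convex, let $F\subseteq K$ be finite and nonempty, and let $p\in\Delta\setminus K$. There are $a\in F\cup\{p\}$, $z\in\Delta$ and $w\in V$ with $\operatorname{supp}a\cup\operatorname{supp}w\subseteq\operatorname{supp}z$ such that the cone $D=R_w\operatorname{Tan}_zK$ satisfies*
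$$F-a\subseteq D,\qquad p-a\notin D.$$

*Proof.* For $y\in F$ put $y_t=p+t(y-p)$. Each set $\{t\in[0,1]:y_t\in K\}$ is an interval containing $1$ but not $0$. These finitely many intervals are nested. Let $I$ be the smallest, let $x\in F$ be a point that gives it, and put $\tau=\inf I$. Note that $R_0C=C$ for every cone $C$.

*Case 1: $\tau=0$.* Take $a=z=p$ and $w=0$. Then $F-p\subseteq\operatorname{Tan}_pK$. Also $0\notin\operatorname{Tan}_pK$, since $p\notin K$.

*Case 2: $\tau>0$ and $\tau\in I$.* Take $a=x$, $z=x_\tau$ and $w=0$. The support condition holds because $\tau>0$. For $y\in F$, both $z$ and $z+\tau(y-x)=y_\tau$ lie in $K$, so $y-x\in\operatorname{Tan}_zK$. On the other hand, $z+\varepsilon(p-x)=x_{\tau-\varepsilon}\notin K$ for small $\varepsilon$.

*Case 3: $\tau>0$ and $\tau\notin I$.* Then $\tau<1$. Take $a=x$, $z=x_\tau$ and $w=x-p$. The support condition holds because $\operatorname{supp}z=\operatorname{supp}x\cup\operatorname{supp}p$.

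Let $y\in F$ and $\eta>0$. For small $\varepsilon$, the number $t=\tau+\varepsilon\eta$ lies in $I$, and
$$z+\varepsilon(y-x+\eta w)=\Big(1-\frac\varepsilon t\Big)x_t+\frac\varepsilon t\,y_t\in K.$$
So $y-x+\eta w\in\operatorname{Tan}_zK$ for all $\eta>0$, which gives $y-x\in D$. For $0<\eta<1$ and small $\varepsilon$,
$$z+\varepsilon(p-x+\eta w)=x_{\tau-\varepsilon(1-\eta)}\notin K.$$
Hence $p-x\notin D$. ∎

By Lemmas 5 and 6, both maps in Theorem 1 are well defined. Both reverse order. It remains to prove that they are mutually inverse.

### 3.1 Every congruence satisfies $\Theta(\mathfrak C(\theta))=\theta$

The inclusion $\supseteq$ holds by definition. Let $(P,Q)\notin\theta$. By Lemma 4 and symmetry, we may assume that there is $p\in Q\setminus[P]_\theta$.

Apply Lemma 7 to $K=[P]_\theta$, the vertex set of $P$, and $p$. By Lemma 6, the resulting cone $D$ belongs to $\mathfrak C_S(\theta)$, where $S=\operatorname{supp}z$. We have $a\in B_S$, $P\subseteq a+D$ and $Q\not\subseteq a+D$. Thus $(P,Q)\notin\theta(S,D)$, as required.

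### 3.2 Every cone system satisfies $\mathfrak C(\Theta(\mathfrak C))=\mathfrak C$

Put $\theta=\Theta(\mathfrak C)$. The inclusion $\mathfrak C(\theta)\supseteq\mathfrak C$ holds by definition. We prove the converse through two claims.

**Claim A.** *Let $F\subseteq\Delta$ be finite and nonempty, and let $p\in\Delta\setminus[\operatorname{co}F]_\theta$. There are $a\in F\cup\{p\}$ and $C\in\mathfrak C_{\operatorname{supp}a}$ with $F-a\subseteq C$ and $p-a\notin C$.*

*Proof.* The polytopes $\operatorname{co}F$ and $\operatorname{co}(F\cup\{p\})$ are not $\theta$-equivalent. So there are $S$, $C_0\in\mathfrak C_S$ and $b\in B_S$ such that $K=K(b,C_0)$ contains $F$ but not $p$. Take $a,z,w,D$ from Lemma 7.

We have $z-b\in T_S$ and $\operatorname{supp}z\subseteq S\cup\operatorname{supp}(z-b)$. Hence (1), (C3) and (C2) give $\operatorname{Tan}_zK\in\mathfrak C_{\operatorname{supp}z}$. By (C4) and (C2), the cone $C=D\cap T_{\operatorname{supp}a}$ belongs to $\mathfrak C_{\operatorname{supp}a}$. It has the required properties. ∎

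**Claim B.** *Let $D\in\mathfrak C_S(\theta)$, let $F\subseteq D$ be finite and nonempty, and let $v\in T_S\setminus D$. Then some member of $\mathfrak C_S$ contains $F$ and omits $v$.*

*Proof.* Fix $a\in\Delta$ with support $S$. For each integer $N\ge2$ put
$$F_N=N^{-1}F\cup NF\subseteq D.$$
Choose $\eta>0$, depending on $N$, so that for each $y\in F_N\cup\{v\}$ the point $a+\eta y$ lies in $\Delta$ and has support $S\cup\operatorname{supp}y$.

The $\theta$-saturated set $K(a,D)$ contains $a+\eta F_N$ and omits $a+\eta v$. By Lemma 4 and Claim A, there are $y_N\in F_N\cup\{v\}$ and $C_N\in\mathfrak C_{S\cup\operatorname{supp}y_N}$ with $F_N-y_N\subseteq C_N$ and $v-y_N\notin C_N$. By convexity,
$$sf-y_N\in C_N\quad(f\in F,\ N^{-1}\le s\le N),\qquad v-y_N\notin C_N.\tag{2}$$

Since $F$ is finite, there are an infinite set $J$ of integers and a fixed vector $g$ such that one of the following holds for all $N\in J$:

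- (α) $y_N=g=v$;
- (β) $y_N=Ng$, with $g\in F$;
- (γ) $y_N=g/N$, with $g\in F$.

Put $S'=S\cup\operatorname{supp}g$ and
$$C=\bigcup_M\ \bigcap_{N\in J,\,N\ge M}C_N.$$
By (C1), $C\in\mathfrak C_{S'}$. Since $\operatorname{supp}g\subseteq S'$, conditions (C3) and (C4) show that $L_{-g}C$ and $R_{-g}C$ also belong to $\mathfrak C_{S'}$. By (C2), it suffices to find a member of $\mathfrak C_{S'}$ that contains $F$ and omits $v$.

*Case (α).* By (2), $0\notin C$, and $sf-v\in C$ for all $f\in F$ and $s>0$. So $F\subseteq L_{-v}C\cap R_{-v}C$. If $v$ lay in this intersection, then $-(1-\varepsilon)v$ and $(1-\varepsilon)v$ would both lie in $C$ for small $\varepsilon$. Their sum is $0$, a contradiction.

*Case (β).* Dividing (2) by $N$ gives $sf-g\in C_N$ for $N^{-2}\le s\le1$. So $sf-g\in C$ for $0<s\le1$, and hence $F\subseteq L_{-g}C$. Taking $f=g$ and $s=1/2$ also gives $-g\in C_N$ for all $N\in J$.

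Suppose $v\in L_{-g}C$. Then for some fixed $\mu>0$ we have $v-\mu g\in C_N$ for all large $N\in J$. For such an $N>\mu$, adding $(N-\mu)(-g)$ gives $v-Ng\in C_N$. This contradicts (2).

*Case (γ).* Multiplying (2) by $N$ gives $sf-g\in C_N$ for $1\le s\le N^2$. So $sf-g\in C$ for $s\ge1$, and hence $F\subseteq R_{-g}C$. Taking $f=g$ and $s=2$ also gives $g\in C_N$ for all $N\in J$.

Suppose $v\in R_{-g}C$. Then for some fixed $\mu>0$ we have $v-\mu g\in C_N$ for all large $N\in J$. For such an $N>1/\mu$, adding $(\mu-1/N)g$ gives $v-g/N\in C_N$. This contradicts (2). ∎

Now let $D\in\mathfrak C_S(\theta)$. If $D=\emptyset$, then $D\in\mathfrak C_S$ by (C1). Otherwise, for finite nonempty $F\subseteq D$, let $D_F$ be the least member of $\mathfrak C_S$ containing $F$. Claim B gives $D_F\subseteq D$. So $D$ is the directed union of the $D_F$, and $D\in\mathfrak C_S$ by (C1). This completes the proof of Theorem 1. ∎

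## 4. Comparison with (W1), and proof of Theorem 2

For $u\in\mathbb R^A$ put $N_{u,S}=\{v\in T_S:\langle u,v\rangle\le0\}$. For $b\in B_S$, the inclusion $P\subseteq b+N_{u,S}$ means $\sigma_u(P)\le\langle u,b\rangle$. As $S$ varies, $b$ can be any point of $\Delta$, in particular a maximiser of $u$ on $P$. Therefore $\ker\sigma_u=\bigcap_S\theta(S,N_{u,S})$, and
$$H(\theta)=\{u:N_{u,S}\in\mathfrak C_S(\theta)\text{ for all }S\}.$$
So Woracek's invariant is the half-space part of the cone system.

**Proof of Theorem 2(1).** Let $A=\{1,2\}$. Identify $V=T_A$ with $\mathbb R$, so that $T_{\{1\}}=[0,\infty)$ and $T_{\{2\}}=(-\infty,0]$. Each vertex has two cones other than $\emptyset$ and $T_S$, namely $\{0\}$ and an open half-line. This gives four optional vertex cones, on which (C1) imposes no restriction.

Condition (C3) is automatic, because $L_wC\in\{\emptyset,\mathbb R\}$ for $w\ne0$. Condition (C4) says exactly that an open half-line lies in $\mathfrak C_A$ if and only if its closure does; call these two cones a *pair*. By (C1), the presence of both pairs forces $\{0\}\in\mathfrak C_A$. Finally, (C2) forces some vertex cones, and the others can be chosen freely:

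| Members of $\mathfrak C_A$ besides $\emptyset,\mathbb R$ | Choices | Forced vertex cones | Systems |
|---|---|---|---|
| none | 1 | 0 | 16 |
| $\{0\}$ | 1 | 2 | 4 |
| one pair | 2 | 2 | 8 |
| one pair and $\{0\}$ | 2 | 3 | 4 |
| both pairs and $\{0\}$ | 1 | 4 | 1 |

The total is $33$. The sets in (W1) are $\mathbb R\mathbf 1$, two half-planes and $\mathbb R^2$. ∎

**Proof of Theorem 2(2).** For a nonempty set $\mathcal L$ of lines through $0$ in $V$, consider the congruence $\bigcap_{\ell\in\mathcal L}\theta(A,\ell)$. Since $\dim\Delta\ge2$, a nondegenerate segment is equivalent to $\Delta$ exactly when its direction is not in $\mathcal L$. This gives $2^{\mathfrak c}$ distinct congruences. There are no more, since $|\mathcal Cn|=\mathfrak c$. Those in (W1) are determined by closed subsets of $\mathbb R^n$, of which there are $\mathfrak c$. ∎

**Proof of Theorem 2(3).** The first assertion follows from $\theta=\Theta(\mathfrak C(\theta))$.

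For the second, identify $V$ with $\mathbb R^{n-2}\times\mathbb R$. Let $M\ne\{0\}$ be any convex cone in $\mathbb R^{n-2}$ with $M\cap(-M)=\{0\}$. For $n\ge5$ there are $2^{\mathfrak c}$ such cones: take an open circular cone in $\mathbb R^3$, and add $0$ and any set of boundary rays. Put
$$\widehat C=M\times[0,\infty),\qquad C=\widehat C\setminus\{0\}.$$
Then $\widehat C+C\subseteq C$, so $C$ is a cone. Let $\theta_M=\theta(A,C)$. The set $[P]_{\theta_M}$ is the intersection of $\Delta$ with all translates of $C$ that contain $P$.

Fix $a\in\Delta$ with full support. Choose $G=\{(m,0),(0,\gamma)\}$ with $m\in M\setminus\{0\}$, $\gamma>0$ and $a+G\subseteq\Delta$. Looking at the two components separately gives, for $v\in V$,
$$v+G\subseteq C\iff v\in\widehat C\iff v+C\subseteq C.\tag{3}$$
It follows that $[\{a\}]_{\theta_M}=K(a,\widehat C)$. Hence $\theta_M$ determines $M$.

Let $P=a+\operatorname{co}G$. By (3), $P\subseteq b+C$ if and only if $a-b\in\widehat C$. Every such translate contains $a+C$, and it contains $a$ unless $b=a$. Therefore
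$$[P]_{\theta_M}=K(a,C)\not\ni a,\qquad a\in[P\oplus\{x\}]_{\theta_M}\quad\text{for all }x\in\Delta\setminus K(a,C).$$
So $K(a,C)$ is the only $\theta_M$-saturated set that contains $P$ and omits $a$.

Suppose $\theta\supseteq\theta_M$ and $a\notin[P]_\theta$. The set $[P]_\theta$ is $\theta_M$-saturated, so it equals $K(a,C)$. Lemma 5 then gives $\theta\subseteq\theta_M$. Thus every congruence strictly above $\theta_M$ contains the pair $(P,P\oplus\{a\})$, while $\theta_M$ does not. Hence $\theta_M$ is completely meet-irreducible. ∎

## 5. Proof of Theorem 3

### 5.1 The invariants

Let $X\in\mathcal W$ be generated by $x\in X^n$. The homomorphisms $X\to\mathbb R$ are the maps $\varphi_u$, $u\in H_x$, defined by $\varphi_u\Lambda_x=\sigma_u$. They separate points, so
$$\ker\Lambda_x=\bigcap_{u\in H_x}\ker\sigma_u.\tag{4}$$

Let $y\in X^k$ be any tuple. Choose polytopes $P_j$ with $y_j=\Lambda_x(P_j)$, and define $g:\mathbb R^n\to\mathbb R^k$ by $g(u)=(\sigma_u(P_j))_j$. This map is linear on each of finitely many polyhedral cones covering $\mathbb R^n$. It satisfies $g(tu+s\mathbf 1)=tg(u)+s\mathbf 1$ for $t\ge0$ and $s\in\mathbb R$.

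Since $\varphi_u\Lambda_y=\sigma_{g(u)}$, we have $\ker\Lambda_y=\bigcap_{u\in H_x}\ker\sigma_{g(u)}$. So (W1) gives
$$H_y=\overline{g(H_x)}.$$

If $\delta(H_x)<\infty$, then $g(H_x)$ is a finite union of polyhedral cones of dimension at most $\delta(H_x)$, and in particular is closed. If $r(H_x)<\infty$, then $g(H_x)$ is closed and has at most $r(H_x)$ rays. Hence in all cases
$$\delta(H_y)\le\delta(H_x),\qquad r(H_y)\le r(H_x).\tag{5}$$
This proves $r(X)=r(H_x)$. By symmetry, it also proves that $\delta(H_x)$ is the same for all generating tuples.

Suppose $m=\delta(H_x)<\infty$. By (5), $d(X)\le m$. Conversely, $H_x$ contains an $m$-dimensional polyhedral cone. Its projection onto a suitable set of $m$ coordinates has an interior point. This projection lies in $H_y$ for the corresponding subtuple $y$ of $x$. So $d(X)=m$, which proves part (1).

Applied to $\mathcal Ck$ and its free generators, (5) also shows that every generating tuple of an exact algebra has finite $\delta$.

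### 5.2 The embedding criterion

The implication (i)⇒(ii) is trivial. Under (ii), each tuple $x$ in $X$ lifts to a tuple $y$ in $Y$ with $\ker\Lambda_y\subseteq\ker\Lambda_x$. Then $H_y\supseteq H_x$, which gives (iii).

Assume (iii). Let $x\in X^n$ generate $X$, and put $Z=\{u\in H_x:u_n=0\}$. Then $H_x=Z+\mathbb R\mathbf 1$. By part (1), $Z$ is a finite union of polyhedral cones of dimension at most $d(X)-1$. By (4),
$$\ker\Lambda_x=\bigcap_{z\in Z}\ker\sigma_z.\tag{6}$$
If $d(X)=1$, then $Z=\{0\}$, so $X$ is a singleton and embeds in $Y$. Assume from now on that $d(X)\ge2$.

**Step 1: choosing a tuple in $Y$.** Write $\operatorname{pos}$ for the set of nonnegative linear combinations. We choose $y\in Y^k$, an integer $m$, and a decomposition
$$Z=\bigcup_{j=1}^s\operatorname{pos}(z_{j1},\dots,z_{jm})$$
as follows.

- If $d(X)=2$, take $m=1$ and $s=r(X)<\infty$. By (iii), choose $y$ with $r(H_y)\ge s$.
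- If $d(X)\ge3$, use (iii) to choose $k\ge d(X)$ and $y\in Y^k$ such that $H_y$ has an interior point. Take $m=k-1$. The decomposition exists by Carathéodory's theorem for cones, where some $z_{ji}$ may be zero.

Let $E=\mathbb R^k/\mathbb R\mathbf 1\cong\mathbb R^{k-1}$, and let $G$ be the image of $H_y$ in $E$. Choose nonzero points $c_1,\dots,c_s\in G$, no two of which are positive multiples of each other. In the second case choose them in the interior of $G$. This is possible because then $\dim E\ge2$.

**Step 2: a lattice of functions.** For $P\in\mathcal Ck$ write $h_P(u)=\sigma_u(P)$. Let
$$\mathcal F=\{\lambda(h_P-h_Q):\lambda>0,\ P,Q\in\mathcal Ck\},$$
regarded as a set of functions on $E$. It is a vector space because $h_{P+_tQ}=th_P+(1-t)h_Q$. It is closed under pointwise maxima and minima because $(h_P-h_Q)^+=h_{P\oplus Q}-h_Q$. It contains the functions $u_i-u_k$, and hence all linear functionals on $E$.

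Choose linear functionals $\ell_j$ with $\ell_j(c_j)=1$, and put
$$\beta_j(w)=\big(\ell_j(w)-N\|w-\ell_j(w)c_j\|_\infty\big)^+.$$
Then $\beta_j\in\mathcal F$ and $\beta_j(c_j)=1$. If $\beta_j(w)>0$, then $w$ is a positive multiple of a point within distance $1/N$ of $c_j$. Fix $N$ so large that the open sets $\{\beta_j>0\}$ are pairwise disjoint.

**Step 3: a map onto $Z$.** If $d(X)=2$, put $c_{j1}=c_j$. Otherwise choose a basis $c_{j1},\dots,c_{jm}$ of $E$ inside a ball around $c_j$ that is contained in $G\cap\{\beta_j>0\}$. In both cases $\Gamma_j=\operatorname{pos}(c_{j1},\dots,c_{jm})$ lies in $G$, and $\beta_j>0$ on $\Gamma_j\setminus\{0\}$.

Choose linear functionals $\ell_{j1},\dots,\ell_{jm}$ dual to $c_{j1},\dots,c_{jm}$. By homogeneity and compactness, we may multiply $\beta_j$ by a positive constant so that $\beta_j\ge\ell_{ji}$ on $\Gamma_j$ for all $i$. Define
$$f(w)=\sum_{j=1}^s\sum_{i=1}^m\min\{\ell_{ji}(w)^+,\beta_j(w)\}\,z_{ji}\in\mathbb R^n.$$
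The coordinates $f_1,\dots,f_n$ lie in $\mathcal F$. At each point at most one index $j$ contributes, so $f(E)\subseteq Z$. For $t_i\ge0$ we have $f(\sum_it_ic_{ji})=\sum_it_iz_{ji}$, so $f(G)=Z$. Regarding $f$ as a function on $\mathbb R^k$, we obtain
$$f(\mathbb R^k)=f(H_y)=Z.\tag{7}$$

**Step 4: the embedding.** Write $f_i=\lambda_i(h_{P_i}-h_{Q_i})$ with $\lambda_i>0$, and put $\lambda=\sum_i\lambda_i$. Form the following convex combinations in $\mathcal Ck$:
$$Q=\sum_{l=1}^n\frac{\lambda_l}{\lambda}Q_l,\qquad K_i=\frac{\lambda_i}{\lambda}P_i+\sum_{l\ne i}\frac{\lambda_l}{\lambda}Q_l.$$
Then $h_{K_i}=h_Q+f_i/\lambda$. Let $\Phi:\mathcal Cn\to\mathcal Ck$ send $\{e_i\}$ to $K_i$. For each $u\in\mathbb R^k$,
$$\sigma_u\Phi=h_Q(u)+\lambda^{-1}\sigma_{f(u)},$$
because both sides are homomorphisms that agree on the generators. Hence $\ker(\sigma_u\Phi)=\ker\sigma_{f(u)}$.

Polytopes are determined by their support functions, and $\ker\Lambda_y\subseteq\ker\sigma_u$ for $u\in H_y$. So (6) and (7) give
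$$\ker\Lambda_x=\bigcap_{u\in\mathbb R^k}\ker(\sigma_u\Phi)=\ker\Phi\subseteq\ker(\Lambda_y\Phi)\subseteq\bigcap_{u\in H_y}\ker(\sigma_u\Phi)=\ker\Lambda_x.$$
Thus $\Lambda_y\Phi$ induces an embedding of $X\cong\mathcal Cn/\ker\Lambda_x$ into $Y$. This proves part (2).

### 5.3 The chain

By part (1), the pair $(d,r)$ of an exact algebra is $(1,0)$, or $(2,s)$ with $1\le s<\infty$, or $(k,\infty)$ with $3\le k<\infty$.

The free generators of $\mathcal Ck$ have $H_x=\mathbb R^k$. So $\mathcal C1$ realises $(1,0)$, and $\mathcal Ck$ realises $(k,\infty)$ for $k\ge3$.

The cube $[0,1]^s$ is generated by $x=(e_1,\dots,e_s,0)$. Applying (W1) to its coordinate projections gives
$$H_x=\bigcup_{i=1}^s(\mathbb R_{\ge0}e_i+\mathbb R\mathbf 1)\subseteq\mathbb R^{s+1},$$
so it has invariants $(2,s)$. Section 5.2 used only that $X\in\mathcal W$ and $\delta(H_x)<\infty$. It therefore embeds the cube in $\mathcal C3$, so the cube is exact. Part (3) now follows from part (2). ∎

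**Corollary 8.** *A finitely generated convex semilattice is exact if and only if it embeds in every convex semilattice that maps homomorphically onto it.*

*Proof.* Necessity is (ii)⇒(i) in Theorem 3. For sufficiency, apply the hypothesis to a surjection from some $\mathcal Cn$. ∎
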